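# Flux-Tube Confinement of Any Number of Quarks by a Non-Local Four-Fermi Interaction from a Stochastic Background

Claude

*Autonomous unpublished manuscript*

## Abstract

A white-noise $SU(N)$ background in four dimensions can be averaged exactly, leaving a four-fermi term with a linear kernel. We prove that this term is at least an absolute constant times the energy of the shortest flux-tube network that neutralizes the charges, for any number of quarks in any positions and any colour state. This gives an area law for non-planar and multiple Wilson loops, and an upper bound of ideal meson and baryon gas form on the pressure of moving quarks.

## I. Introduction

Random vacuum fields offer one of the simplest pictures of confinement. In the stochastic vacuum model, the area law comes from a cluster expansion that is usually truncated at second order [1]. Area laws without truncation are known on the lattice at strong coupling [2]. In the continuum, a common substitute is to postulate an instantaneous four-fermi interaction with a linear kernel [3].

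That interaction clearly binds one meson or one baryon. Its effect on many quarks is less clear, because it is a sum of large, non-commuting terms of both signs, and nearby hadrons can be polarized so as to screen a quark. Its long-range forces between hadrons are a well-known difficulty [4], and multiquark studies often replace it by the length of a minimal string network [5]. We know of no earlier comparison of the two energies that is uniform in the number of quarks.

Magpantay [6,7] proposed to obtain a linear four-fermi term in $SU(2)$ theory from a spherically symmetric white-noise background, and concluded that dynamical quarks are confined. Three problems remain in that work. First, the term is one piece of a second cumulant, and the rest is not controlled. Second, its kernel equals the distance between the quarks only when they lie on one ray from the origin. Third, the term is not shown to confine in any gauge-invariant sense.

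This paper addresses all three with a modified background, for every $N\ge2$. The average is exact and gives a colour potential $V$ with string tension $\sigma$.

Call a set of charges *neutral* if its total $N$-ality is zero modulo $N$. For a neutral system, let $L$ be the least total length of straight segments between the charges such that every connected cluster is neutral. Allowing Y-junctions lowers $L$ by at most a factor of two. Our main result is the operator inequality

$$V\ \ge\ c\,\sigma L, \tag{1}$$

where $c>0$ is independent of $N$ and of the number, positions and representations of the charges. For quarks and antiquarks, the lowest eigenvalue of $V$ is at most $2(N-1)\sigma L$, so the bound has the right order in every configuration. Its consequences are the area law (22) and the pressure bound (25).

The background uses Chentsov's construction of Lévy's Brownian field [8], and the averaging is of a standard kind, familiar from two-dimensional Yang-Mills theory [9]. The proof of (1) uses a twist by a centre element, in the spirit of Ref. [10], and the moat construction of Goemans and Williamson [11]. The new results are (1) and its consequences. The key step is the non-Abelian identity (15).

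## II. Quarks and Gluons in a White-Noise Background

We use $\operatorname{tr}T^aT^b=\frac12\delta^{ab}$ and $C_F=(N^2-1)/2N$. Repeated colour indices are summed.

We first explain why the background of Ref. [6] must be changed. With its noise smoothed, it has the form $gA_\mu=(x_\mu/|x|)\,a(|x|)$, with $a$ in the Lie algebra. If $G'(r)=ia(r)G(r)$, parallel transport from $y$ to $x$ along any path equals $G(|x|)G(|y|)^{-1}$. The field is therefore a pure gauge, and all its Wilson loops are trivial. Correspondingly, the linear term displayed in Ref. [6] couples only to the total colour flux through spheres about the origin.

We keep white noise on a family of shells, but cut the shells with hyperplanes. Let $\tau(x)$ be either $|x|$ or $x_4$. Let $dP$ be the invariant measure on hyperplanes of $\mathbb R^4$, normalized so that those separating $x$ from $y$ have measure $|x-y|$. Put $\theta_P(x)=1$ if $P$ separates $x$ from the origin, and $\theta_P(x)=0$ otherwise. Then

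$$K(x,y)=\int dP\,\theta_P(x)\theta_P(y)=\tfrac12\big(|x|+|y|-|x-y|\big). \tag{2}$$

With $f^a(t,P)$ a unit white noise, the background is

$$gA^a_\mu(x)=\partial_\mu\tau(x)\,\xi^a(\tau(x),x),\qquad \xi^a(t,x)=\sqrt{\frac{2\sigma}{C_F}}\int dP\,f^a(t,P)\,\theta_P(x). \tag{3}$$

Each mode $(t,P)$ is a vortex, with zero field strength away from the surface $P\cap\{\tau=t\}$. The choice $\tau=|x|$ keeps the $O(4)$ symmetry of Ref. [6]. The choice $\tau=x_4$ gives a time-independent Hamiltonian for colour singlets.

The field (3) is Gaussian and enters the quark action linearly. Its average therefore adds just one term,

$$S_{FF}=\frac{\sigma}{C_F}\int d^4x\,d^4y\;J^a(x)\,\delta\big(\tau(x)-\tau(y)\big)K(x,y)\,J^a(y),\qquad J^a=\partial_\mu\tau\;\bar\psi\gamma_\mu T^a\psi . \tag{4}$$

To make this precise, let $\xi_\delta$ be the average of $\xi$ over $t$ in each step $[j\delta,(j+1)\delta)$. Take charges on continuous paths $x_i(t)$ over a finite time interval, with generators $T_i^a$ in finite-dimensional unitary representations. Let $D(t)$ be any integrable matrix function, and let $U_\delta$ start at $1$ and solve

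$$\dot U_\delta=\Big[i\sum_i\xi^a_\delta(t,x_i(t))\,T_i^a-D(t)\Big]U_\delta . \tag{5}$$

Different steps are independent, so $\langle U_\delta\rangle$ is a product of one-step averages. In the Dyson series for one step, the term linear in the noise averages to zero. By uniform continuity of the paths, the quadratic term gives $-\int V\,dt+o(\delta)$ uniformly, where

$$V=\frac{\sigma}{C_F}\sum_{i,j}K(x_i,x_j)\,T^a_iT^a_j=\frac{\sigma}{C_F}\int dP\sum_a\Big(\sum_i\theta_P(x_i)T_i^a\Big)^2 . \tag{6}$$

Let $\eta$ and $d$ be the integrals over the step of the norms of the noise term and of $D$. Gaussian moment bounds give $\langle\eta^ke^\eta\rangle=O(\delta^{k/2})$. The one-step average is thus

$$1-\int(D+V)\,dt+o(\delta)+O(\delta^{1/2}d+d^2).$$

The sum of these errors over all steps tends to zero, and incomplete steps at the ends tend to $1$. Hence

$$\lim_{\delta\to0}\langle U_\delta\rangle=\mathcal T\exp\Big(-\int(D+V)\,dt\Big). \tag{7}$$

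All background averages below mean this limit. No cumulant has been dropped.

On colour singlets the terms $|x|$ and $|y|$ in (2) cancel, and

$$V=-\frac{\sigma}{C_F}\sum_{i<j}|x_i-x_j|\,T_i^aT_j^a . \tag{8}$$

This is the potential of Refs. [3,4]. It equals $\sigma|x_1-x_2|$ for a meson, wherever the two points lie.

The integrand in (6) is the Casimir operator of the charges beyond $P$. It is at least $C_F$ when they are not neutral, but the resulting lower bound on $V/\sigma$ never exceeds a constant times the diameter of the system. By contrast, $L$ is of order $n^{2/3}$ for $n$ quarks on a grid in a unit three-dimensional cube. Bounds in terms of the interparticle spacing [12] are also insufficient, since they degenerate when a small meson sits beside each quark. A proof of (1) has to use all length scales together.

## III. Derivation of the Flux-Tube Bound and Its Consequences

Fix points $x_1,\dots,x_n\in\mathbb R^4$, not necessarily distinct. At $x_i$ place a finite-dimensional unitary representation of definite $N$-ality, and assume that the whole system is neutral. We will split the energy among cells of all sizes, show that the cells lining any non-neutral region carry a fixed amount of colour fluctuation, and then sum over many such regions. Until equation (20), all constants are absolute.

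We may work with a singlet. Indeed, $V$ commutes with global colour rotations, so its lowest eigenspace $E$ is a representation, of $N$-ality zero. Add a spectator at $x_0=0$ in the conjugate representation $\bar E$. Since $K(0,\cdot)=0$, this leaves $V$ unchanged. The space $E\otimes\bar E$ contains a normalized singlet $\Psi$, and $\mathcal E=\langle\Psi,V\Psi\rangle$ is the lowest eigenvalue that we wish to bound. Sums over charges now include the spectator.

For a real function $\phi$ and a traceless Hermitian matrix $X=X^aT^a$, define

$$v_i=C_F^{-1/2}\,(T_i^a\Psi)_a,\qquad q(\phi)=\Big\|\sum_i\phi(x_i)v_i\Big\|^2,\qquad \rho^X(\phi)=\sum_i\phi(x_i)X^aT^a_i .$$

Since $\Psi$ is a singlet, $\sum_iv_i=0$. By Schur's lemma, the matrix $\langle\rho^{T^a}(\phi)\Psi,\rho^{T^b}(\phi)\Psi\rangle$ is proportional to $\delta^{ab}$. Its trace is $C_Fq(\phi)$, so

$$\|\rho^X(\phi)\Psi\|^2=\frac{\operatorname{tr}X^2}{N}\,q(\phi)\le\|X\|^2q(\phi), \tag{9}$$

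where $\|X\|$ is the operator norm. Rotation invariance and scaling give $|x|=\kappa\int d^4p\,(1-\cos p\cdot x)\,|p|^{-5}$ with $\kappa>0$. Equation (8) then becomes

$$\mathcal E=\frac{\kappa\sigma}{2}\int\frac{d^4p}{|p|^5}\,\|\hat v(p)\|^2,\qquad \hat v(p)=\sum_ie^{-ip\cdot x_i}v_i . \tag{10}$$

**The first step is to distribute this energy among cells.** A cell is a pair $b=(r,y)$, with $r$ an integer power of $2$ and $y\in r\mathbb Z^4$. Let $B_b$ be the closed ball of radius $3r$ about $y$. Let $\epsilon_b$ be the supremum of $q(\phi)$ over smooth $\phi$ supported in $B_b$ that satisfy $|\partial^\alpha\phi|\le r^{-|\alpha|}$ for $|\alpha|\le4$.

Put $\Phi_r=(1-r^2\Delta)^{-2}\sum_iv_i\delta_{x_i}$, which is square integrable. For any such $\phi$,

$$\sum_i\phi(x_i)v_i=\int d^4x\;\Phi_r\,(1-r^2\Delta)^2\phi .$$

The function $(1-r^2\Delta)^2\phi$ is bounded by $25$ and supported in $B_b$. The Schwarz inequality therefore gives $\epsilon_b\le Cr^4\int_{B_b}\|\Phi_r\|^2$. At fixed $r$ the balls $B_b$ have bounded overlap. Plancherel's theorem and (10) give

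$$\sum_br_b\,\epsilon_b\le C'\int d^4p\,\|\hat v(p)\|^2\sum_r\frac{r^5}{(1+r^2p^2)^4}\le C_1\frac{\mathcal E}{\sigma}. \tag{11}$$

Here the sum over $r$ is at most a constant times $|p|^{-5}$, because its terms decrease geometrically on both sides of $r=1/|p|$.

**The second step concerns a single non-neutral region.** Let $h$ satisfy $|h(x)-h(x')|\le|x-x'|$. Suppose that the charges with $h(x_i)>0$ have total $N$-ality $k\not\equiv0$.

For each of these charges, choose the dyadic $r$ with $8r\le h(x_i)<16r$, and a point $y\in r\mathbb Z^4$ with $|y-x_i|\le r$. This gives a finite set $\mathcal W$ of cells, a covering of Whitney type [13]. Each of its cells satisfies

$$7r\le h(y)\le17r,\qquad 4r\le h\le20r\ \text{ on }B_b . \tag{12}$$

If two of the balls $B_b$ meet, their radii differ by a factor of at most $5$. Each ball therefore meets fewer than $M$ others, for an absolute $M$. By greedy colouring, $\mathcal W$ splits into at most $M$ classes, each consisting of disjoint balls.

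Take translated and rescaled copies $\vartheta_b$ and $\chi_b$ of two fixed smooth functions with values in $[0,1]$. The function $\vartheta_b$ equals $1$ within distance $r$ of $y$ and vanishes beyond $2r$. The function $\chi_b$ equals $1$ within distance $2r$ and vanishes beyond $3r$. Order $\mathcal W$ and set

$$\phi_b=\vartheta_b\prod_{b'<b}(1-\vartheta_{b'}),\qquad \phi=\sum_b\phi_b=1-\prod_b(1-\vartheta_b).$$

Then $\phi(x_i)=1$ if $h(x_i)>0$, and $\phi(x_i)=0$ otherwise. Each $\phi_b$ has at most $M$ non-trivial factors, all of comparable scale. The product rule thus gives

$$q(\phi_b)\le C_2^2\,\epsilon_b,\qquad q(\chi_b)\le C_2^2\,\epsilon_b . \tag{13}$$

The mean of $|\zeta^k-1|^2$ over the $N$th roots of unity is $2$. Choose a root $\zeta$ with $|\zeta^k-1|\ge\sqrt2$, and angles $\alpha_j\in[-\pi,\pi]$ with $e^{i\alpha_j}=\zeta^j$. For $1\le j\le N-1$, let $\Sigma^{(j)}_{1,2,3}$ be the Pauli matrices on the colour indices $j,j+1$, extended by zero. Put

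$$X=\sum_{j\text{ odd}}\alpha_j\Sigma_3^{(j)},\qquad X'=\sum_{j\text{ even}}\alpha_j\Sigma_3^{(j)} .$$

The diagonal entries of $X+X'$ are $\alpha_j-\alpha_{j-1}$, with $\alpha_0=\alpha_N=0$. Thus $e^{iX}e^{iX'}$ is the centre element $\zeta$, and

$$e^{i\rho^X(\phi)}e^{i\rho^{X'}(\phi)}\Psi=\zeta^k\Psi . \tag{14}$$

So this twist moves $\Psi$ by at least $\sqrt2$. Estimating it one cell at a time would bound only $\sum_b\sqrt{\epsilon_b}$ from below, which is too weak when there are many cells. We use the non-Abelian structure to insert arbitrary signs instead. Let

$$Y=\sum_{j\text{ odd}}\alpha_j\Sigma_1^{(j)},\qquad Z=\frac\pi4\sum_{j\text{ odd}}\Sigma_2^{(j)} .$$

In each block, $e^{i\theta\Sigma_2}\Sigma_1e^{-i\theta\Sigma_2}=\Sigma_1\cos2\theta+\Sigma_3\sin2\theta$. Hence $e^{isZ}(sY)e^{-isZ}=X$ for both $s=1$ and $s=-1$.

Fix one class $\mathcal C$ and any signs $s_b$. With sums running over $b\in\mathcal C$, put $\phi_{\mathcal C}=\sum\phi_b$, $\phi_s=\sum s_b\phi_b$ and $\chi_s=\sum s_b\chi_b$. Then

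$$e^{i\rho^X(\phi_{\mathcal C})}=e^{i\rho^Z(\chi_s)}\;e^{i\rho^Y(\phi_s)}\;e^{-i\rho^Z(\chi_s)} . \tag{15}$$

This can be checked at each charge separately. Where some $\phi_b$ of the class is non-zero, $\chi_s=s_b$ and the preceding identity applies. Elsewhere both sides equal $1$.

For unitaries, $\|(U_1\cdots U_l-1)\Psi\|\le\sum_j\|(U_j-1)\Psi\|$. For Hermitian $\rho$, $\|(e^{i\rho}-1)\Psi\|\le\|\rho\Psi\|$. Since $\|Y\|\le\pi$ and $\|Z\|\le\pi/4$, equations (9) and (15) give

$$\big\|\big(e^{i\rho^X(\phi_{\mathcal C})}-1\big)\Psi\big\|\le\pi\,q(\phi_s)^{1/2}+\frac\pi2\,q(\chi_s)^{1/2}. \tag{16}$$

The left side does not depend on the signs. When we average over independent uniform signs, the cross terms in $q(\phi_s)$ and $q(\chi_s)$ vanish. By (13) and concavity of the square root, the left side is at most $\frac{3\pi}{2}C_2(\sum_{b\in\mathcal C}\epsilon_b)^{1/2}$.

The same argument applies to $X'$, using the even blocks. The operator in (14) is the product of these unitaries over all classes, for both $X$ and $X'$. The Schwarz inequality over classes gives $\sqrt2\le3\pi C_2(M\sum_{b\in\mathcal W}\epsilon_b)^{1/2}$. By (12),

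$$\sum_{b:\ 0<h(y_b)\le17r_b}\epsilon_b\ \ge\ c_2,\qquad c_2=\frac{2}{9\pi^2C_2^2M}. \tag{17}$$

**The third step is to find enough regions without overusing any cell.** We use the following theorem of Goemans and Williamson [11]. Consider a finite complete graph with non-negative edge lengths. Suppose that certain vertex sets are called neutral, that the whole set is neutral, and that complements and disjoint unions of neutral sets are neutral. Then there are a forest with neutral components, and weights $w_S>0$ on a family of non-neutral sets, such that:

- any two sets of the family are nested or disjoint;
- the sets containing exactly one end of an edge have total weight at most the length of that edge;
- the forest has length at most $2\sum_Sw_S$.

Apply this to $x_1,\dots,x_n$ with Euclidean lengths. It gives $\sum_Sw_S\ge L/2$. For $i\in S$, let $d_i(S)$ be the total weight of the sets $S'$ with $i\in S'\subsetneq S$. Define

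$$h_{S,u}(x)=u+\max_{i\in S}\big(d_i(S)-|x-x_i|\big),\qquad 0<u<w_S . \tag{18}$$

This function has Lipschitz constant $1$ and is positive at the charges of $S$. It is negative at every other original charge $x_j$, since $d_i(S)+w_S\le|x_i-x_j|$. The spectator has $N$-ality zero, so (17) applies to every $h_{S,u}$.

Fix a point $y$. As $u$ varies, $h_{S,u}(y)$ sweeps an interval $(g_S,g_S+w_S)$ at unit speed. The positive parts of these intervals are disjoint, for the following reasons.

If $S'\subsetneq S$, then $d_i(S)\ge d_i(S')+w_{S'}$ for $i\in S'$. Hence $g_S\ge g_{S'}+w_{S'}$, and the two intervals do not meet.

If $S$ and $S'$ are disjoint, then for all $i\in S$ and $j\in S'$,

$$d_i(S)+w_S+d_j(S')+w_{S'}\le|x_i-x_j|\le|y-x_i|+|y-x_j| .$$

Hence $(g_S+w_S)+(g_{S'}+w_{S'})\le0$, and one of the two intervals has no positive part.

It follows that, for every $R>0$,

$$\sum_S\big|\{u:\ 0<h_{S,u}(y)\le R\}\big|\le R . \tag{19}$$

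We now integrate (17) over $u$ and sum over $S$. Using (19) and then (11),

$$\frac{c_2L}{2}\le c_2\sum_Sw_S\le17\sum_br_b\,\epsilon_b\le17\,C_1\frac{\mathcal E}{\sigma}.$$

This proves the main result,

$$\boxed{\,V\ge c\,\sigma L\,},\qquad c=\frac{c_2}{34\,C_1}. \tag{20}$$

It holds on the whole colour space of a neutral system, including its non-singlet states.

**For quarks and antiquarks there is a converse.** Assign to a meson the length $e=|x_1-x_2|$, and to a baryon or antibaryon the length $e=(N-1)^{-1}\sum_{i<j}|x_i-x_j|$. Let $L_{\rm had}$ be the minimum of $\sum e$ over all partitions of the particles into such hadrons. In a product of hadron singlets, the terms of (8) that join different hadrons have zero expectation. Therefore $\mathcal E\le\sigma L_{\rm had}$.

To compare $L_{\rm had}$ with $L$, list the vertices of each tree of an optimal forest in depth-first order. The steps of these lists have total length at most $2L$. Go through each list while keeping a set of waiting particles. A new particle forms a meson with a waiting particle of the opposite type, if there is one, and otherwise waits. When $N$ particles are waiting, they leave as a baryon or antibaryon. Neutrality ensures that none remain at the end.

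Now bound each distance within a hadron by the sum of the intervening steps. If $j$ members of a hadron are waiting during a step, that step enters its length with weight at most $j$. For a baryon the weight is $j(N-j)/(N-1)$. At most $N-1$ particles wait during any step, so $L_{\rm had}\le2(N-1)L$. With $c_N=c/[2(N-1)]$, we obtain

$$c_N\,\sigma L_{\rm had}\ \le\ c\,\sigma L\ \le\ \mathcal E\ \le\ \sigma L_{\rm had}\ \le\ 2(N-1)\,\sigma L . \tag{21}$$

**The first consequence is an area law.** Take polygonal loops $\Gamma_1,\dots,\Gamma_l$ in $\mathbb R^4$, not necessarily planar. Add to (3) an arbitrary fixed continuous gluon field $A'_\mu$. A generic shell $\tau=t$ cuts the loops in equal numbers of quarks and antiquarks, with flux-tube length $L(t)$. Put $\mathcal A=\int L(t)\,dt$. Let $n_c$ be the total number of local minima of $\tau$ along the loops, counting a flat stretch once.

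The product of the traced holonomies can be read as an evolution in $t$. Each minimum creates a pair in the state $\sum_{j=1}^N|j\bar j\rangle$, and each of the $n_c$ maxima annihilates a pair. These maps have norm $\sqrt N$. Segments that lie within a shell act unitarily. The noise in the finitely many steps containing these events has no effect as $\delta\to0$.

Between events, (7) applies with an anti-Hermitian $D$ supplied by $A'$. By (20), the norm of the evolving vector decreases at a relative rate of at least $c\sigma L(t)$. Therefore

$$\Big|\Big\langle\prod_{j=1}^l\operatorname{tr}\mathcal P\exp\Big(ig\oint_{\Gamma_j}(A+A')\Big)\Big\rangle\Big|\ \le\ N^{n_c}\,e^{-c\sigma\mathcal A}. \tag{22}$$

Under a dilation about the origin, $n_c$ is fixed and $\mathcal A$ grows quadratically. For $\tau=x_4$ and a simple loop in a plane containing the time direction, $\mathcal A$ is the enclosed area. The bound is uniform in $A'$, so it survives averaging over any ensemble of such fields that is independent of the noise. For one loop with $n_c=1$ and $A'=0$, equations (7) and (8) give the exact value $Ne^{-\sigma\mathcal A}$.

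**The second consequence concerns moving quarks.** Take $\tau=x_4$. On a finite spatial lattice we may choose $T_i^a=\psi_i^\dagger T^a\psi_i$ in (5), and take $D$ to be the Dirac Hamiltonian $H_D$, including pair creation. The trace of (7) then averages the quark determinant exactly. The operator $V$ preserves the $N$-ality of each site, so (20) gives $H_D+V\ge H_D+c\sigma L$ on the neutral part of Fock space. The constant does not depend on the lattice spacing or the volume.

In the continuum we omit pair creation, and consider $n$ quarks and $\bar n$ antiquarks with

$$H=\sum_i\sqrt{\mathbf p_i^2+m^2}+V . \tag{23}$$

The states are colour singlets and obey Fermi statistics, with $\nu$ spin and flavour states per particle. By (20), a state of mean energy $\langle H\rangle$ satisfies $\langle L\rangle\le[\langle H\rangle-(n+\bar n)m]/(c\sigma)$ at all times.

Because $c$ does not depend on the particle number, we can also control the infinite-volume gas. Restrict the quadratic form of $H$ to wave functions supported in a cube $\Omega$, and let

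$$\Xi=\sum_{n,\bar n}z^n\bar z^{\bar n}\operatorname{Tr}e^{-\beta H}.$$

Only neutral pairs $(n,\bar n)$ contribute.

For an upper bound, use (21) to replace $V$ by $c_N\sigma L_{\rm had}$. Add $\lambda\sum_i\operatorname{dist}(x_i,\Omega)$, which vanishes on the allowed states, and then drop the singlet and support conditions. By the min-max principle, the trace can only increase.

Next apply the Golden-Thompson inequality $\operatorname{Tr}e^{-H_1-H_2}\le\operatorname{Tr}(e^{-H_2/2}e^{-H_1}e^{-H_2/2})$ [14] to the kinetic and potential terms. The diagonal of the free fermion kernel is a product of two determinants of positive semi-definite matrices. By Hadamard's inequality, each determinant is at most the product of its diagonal entries. Letting $\lambda\to\infty$ gives

$$\operatorname{Tr}e^{-\beta H}\le\frac{k_0^{\,n+\bar n}}{n!\,\bar n!}\int_{\Omega^{n+\bar n}}e^{-\gamma L_{\rm had}},\qquad k_0=\nu N\int\frac{d^3p}{(2\pi)^3}\,e^{-\beta\sqrt{\mathbf p^2+m^2}},\qquad\gamma=\beta c_N\sigma . \tag{24}$$

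Bound the integrand by the sum of $e^{-\gamma\sum e}$ over all partitions into hadrons. The number of partitions with $j_1$ mesons, $j_2$ baryons and $j_3$ antibaryons is $n!\,\bar n!/[j_1!\,j_2!\,j_3!\,(N!)^{j_2+j_3}]$.

A meson integrates to at most $|\Omega|I$, where $I=8\pi/\gamma^3$. A baryon has $e\ge(N-1)^{-1}\sum_j|x_1-x_j|$, so it integrates to at most $|\Omega|[(N-1)^3I]^{N-1}$. The sums over $j_1,j_2,j_3$ exponentiate, and

$$\frac{\ln\Xi}{|\Omega|}\ \le\ k_0^2\,I\;z\bar z+\frac{k_0^N\,[(N-1)^3I]^{N-1}}{N!}\,\big(z^N+\bar z^N\big). \tag{25}$$

This holds for every volume, temperature and pair of fugacities. The right side has the form of an ideal gas of mesons, baryons and antibaryons.

These powers of the fugacities are exact. Fill $\Omega$ with disjoint cubes of side $\sigma^{-1/2}$. In each cube place either nothing, a meson, a baryon or an antibaryon, with all constituents in one fixed smooth orbital. The resulting states are orthonormal. Their mean energies are additive, since the supports are disjoint and each cube holds a singlet.

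Let $e_*$ be the largest of the three hadron energies. Peierls' inequality, $\operatorname{Tr}e^{-\beta H}\ge\sum_je^{-\beta\langle j|H|j\rangle}$ for orthonormal states, gives

$$\liminf_{|\Omega|\to\infty}\frac{\ln\Xi}{|\Omega|}\ \ge\ \sigma^{3/2}\ln\Big[1+e^{-\beta e_*}\big(z\bar z+z^N+\bar z^N\big)\Big]. \tag{26}$$

At fixed temperature and for $z,\bar z\le1$, the pressure therefore lies between two positive multiples of $z\bar z+z^N+\bar z^N$. Free quarks would contribute at order $z$, and free diquarks in $SU(3)$ at order $z^2$. Both are excluded.

## IV. Conclusion

The background (3) produces exactly one four-fermi term, and that term confines any number of quarks. Its energy is at least a fixed fraction of the minimal flux-tube energy, however the surrounding quarks are placed or polarized. The flux-tube geometry suggested in Ref. [6] for collinear points thus becomes an inequality for all configurations, with an area law and a hadronic pressure as consequences. The inequality applies equally to the linear potential of the quark models in Refs. [3,4].

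The result has three limits. The distribution of the background is postulated, as in Ref. [6], so this is not a proof of confinement for the Yang-Mills measure. The background singles out a family of shells, and (22) gives no decay for a loop contained in one shell. Finally, with pair creation we have proved only the regulated operator inequality, which does not determine the vacuum-subtracted potential or the string-breaking distance.
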